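# Saturation of the spin resistance in a one-dimensional quantum wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin transport through a finite sine-Gordon wire between noninteracting leads, at temperatures above the spin gap. The memory-function treatment of this regime gives a resistance that is quadratic in the backscattering amplitude and proportional to the length. We sum the leading terms of all orders in the amplitude and find that this law fails while the resistance is still small. For every noninteger Luttinger parameter $K$, the resistance saturates at a value that is linear in the amplitude and scales as $T^{2K-2}$ instead of $T^{4K-3}$. We determine the crossover within a factor of two at all lengths, and exactly at half-integer $K$. When the spin bias is large compared with the temperature, we obtain the nonlinear current in closed form for arbitrary $K$.

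## I. Introduction

Interactions between opposite spins can degrade a spin current even in a perfectly clean conductor. This effect has been measured with ultracold atoms flowing through a narrow channel between two reservoirs [1]. In one dimension, it comes from the backscattering of opposite spins, which turns the spin sector into a sine-Gordon model [2]. Without backscattering, a wire attached to noninteracting leads has a quantized conductance [3].

Visuri, Lebrat, Häusler, Corman, and Giamarchi [4] mapped out the temperature dependence of the spin conductance $G_\sigma$ of such a wire. At high temperature they added a memory-function resistance [5] to the contact resistance and obtained

$$
1-G_\sigma\propto y^2L\,T^{4K-3}. \tag{1}
$$

Here $y$ is the backscattering amplitude and $L$ is the length. The derivation assumes that coherence is lost beyond the thermal length. They left open what happens without this assumption, and what the response is at finite bias.

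Related work on finite wires has treated weak umklapp scattering, the low-energy crossover, and the free-fermion point $K=1/2$ [6, 7]. The nonlinear spin current has been computed from the classical equation of motion [8]. For infinite systems, integrability gives a nonzero Drude weight at finite temperature [9–11]. In the XXZ chain it has a correction proportional to $T^{2K-2}$ [9, 10], the power that corresponds to first order in the cosine. These results cast doubt on Eq. (1). They do not determine the conductance, because the wire with its contacts has no known Bethe-ansatz solution.

Here we go beyond second order in the model of Ref. [4], with its abrupt contacts and at general $K$. We show that the leading real-time diagrams are polygons with lightlike sides, whose sum obeys a closed evolution equation. We bound its solution from both sides in linear response and solve it exactly at large bias.

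Two of our constructions are modeled on lattice results. The trial functions for the upper bound are continuum analogs of the quasilocal charges of Prosen and Ilievski [12]. The large-bias solution adapts the matrix-product method for maximally driven chains and circuits [13].

Section II defines the model and states the results, and Sec. III derives the evolution equation. Sections IV and V treat small and large bias. Section VI gives the temperature dependence, and Secs. VII and VIII contain the discussion and conclusions. Longer calculations are in the appendices.

## II. Model

### A. Sine-Gordon wire

The spin Hamiltonian is

$$
H=\frac1{2\pi}\int dx\Big[vK(\partial_x\theta_\sigma)^2+\frac vK(\partial_x\phi_\sigma)^2\Big]+\lambda\int_0^L dx\,(O+O^\dagger), \tag{2}
$$

with $O=e^{-i\Phi}$ and $\Phi=2\sqrt2\,\phi_\sigma$. The Luttinger parameter equals 1 in the leads, and from now on $K$ denotes its value in the wire. We set $\hbar$, $k_B$, and the velocity in the wire to one.

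The coupling is $\lambda=y/(4\pi\alpha^2)$, where $y=|y_{1\perp}|$ in the notation of Ref. [4] and $\alpha=1/\Lambda$ is the cutoff. The thermal length is $L_T=1/T$. When there is a spin gap $\Delta_\sigma$, we write $L_\Delta=1/\Delta_\sigma$.

### B. Spin current and spin conductance

The left and right reservoirs have $\mu_\uparrow-\mu_\downarrow=\pm V/2$, with $T,V\ll\Lambda$. The spin current is $I=I_\uparrow-I_\downarrow=\langle\partial_t\Phi\rangle/2\pi$. For $\lambda=0$, the field in the wire is $\Phi=\Phi_0+Vt$, where $\Phi_0$ is the equilibrium Gaussian field.

The commutator $[\Phi_0(x,t),\Phi_0(x',0)]$ tends to $-4\pi i$ at long times (Appendix A). The equation of motion therefore gives the stationary current

$$
I=\frac V{2\pi}-2W,\qquad W=i\lambda\int_0^Ldx\,\langle O^\dagger-O\rangle , \tag{3}
$$

where $W$ is the net backscattering rate. In units of the conductance quantum, $G_\sigma=\lim_{V\to0}2\pi I/V$. The spin drag is $(1-G_\sigma)/2$ [4].

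### C. Spin transport in different length regimes

We consider long, weakly coupled wires,

$$
y\to0,\qquad L\to\infty,\qquad yL\ \text{fixed}, \tag{4}
$$

at fixed $K$, $T$, $V$, and $\Lambda$. We keep the leading term of every order in $y$. As in other resummations of leading terms, we do not estimate the sum of the subleading ones. No further approximation is made.

Define

$$
y_T=y\Big(\frac{2\pi T}{\Lambda}\Big)^{2K-2},\qquad B_K=\frac{\Gamma(K)^2}{\Gamma(2K)},\qquad M=B_K|\sin\pi K|\,y_TT .
$$

For noninteger $K$, our main result is

$$
\boxed{\,1-G_\sigma=\frac{\pi B_K}{2|\sin\pi K|}\;y_T\,f_K(ML)\,} \tag{5}
$$

where, for all $z>0$,

$$
\boxed{\,1-e^{-z}\le f_K(z)\le\min\{2(1-e^{-z}),\,C_K\}\,} \tag{6}
$$

The constant is $C_K=\frac p2\sin\frac\pi p$ if $K$ is a fraction with lowest denominator $p$, and $C_K=\pi/2$ if $K$ is irrational. At half-integer $K$, we find $f_K(z)=\tanh z$.

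For $z\ll1$ we have $f_K\simeq z$, which gives Eq. (1). For $z\gg1$, the function $f_K$ stays between 1 and $\pi/2$, up to exponentially small terms.

For $V\gg T$ we find

$$
\boxed{\,I=\frac V{2\pi}-\frac{\partial}{\partial L}\ln\langle0|e^{\mu LJ}|0\rangle\,} \tag{7}
$$

where

$$
\mu=\frac{yV}{4\Gamma(2K)}\Big(\frac V{2\Lambda}\Big)^{2K-2}.
$$

The matrix $J$ acts on states $k=0,1,2,\dots$, and its only nonzero entries are

$$
J_{k-1,k}=J_{k,k-1}=[k]\equiv\frac{\sin\pi Kk}{\sin\pi K}. \tag{8}
$$

## III. Resummation at high temperature $L_T\ll L,L_\Delta$

### A. Leading terms

We expand $W$ on the Keldysh contour. A vertex $j$ is an operator $O^{e_j}$ with charge $e_j=\pm1$ at the point $(x_j,t_j)$. It lies on the branch $b_j=\pm1$ and carries a factor $-i\lambda b_j$. The latest vertex is the measured operator in Eq. (3) and carries $-i\lambda e_j$ instead.

Let $u=t-x$ and $\bar u=t+x$. In an infinite wire, the Gaussian average of a neutral set of vertices is [2]

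$$
\prod_je^{-ie_jVt_j}\prod_{t_i>t_j}\big[g(b_ju_{ij})\,g(b_j\bar u_{ij})\big]^{-e_ie_j}, \tag{9}
$$

where $u_{ij}=u_i-u_j$ and

$$
g(u)=\Big[\frac{\pi T\alpha}{\sin\pi T(\alpha+iu)}\Big]^{2K}.
$$

Appendix A shows that reflections at the contacts do not change the leading terms, so we can use Eq. (9).

For $|u|\gg L_T$, we have $|g(u)|\propto e^{-2\pi KT|u|}$. The modulus of Eq. (9) therefore decays as $\exp(-2\pi KT\int Q^2du)$, where $Q(u)=\sum_{u_j<u}e_j$. There is a similar factor for $\bar u$. The coordinates $u_j$ are thus bound into neutral clusters of size $L_T$, and so are the $\bar u_j$. The modulus factorizes over separated clusters.

Each cluster has one free coordinate, with a range of order $L$. The time of the measured vertex is fixed. At order $\lambda^{2n}$, the largest possible power of the length is therefore $L^{2n-1}$, and it is reached only when every cluster is a pair. All other configurations are smaller by powers of $L_T/L$.

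In the limit (4), each vertex consequently has a partner of opposite charge at the same $u$, and one at the same $\bar u$. Joining partners produces closed polygons inside the wire. We call their sides *walls*. A wall moves either right ($\mathsf R$, velocity $\nu=1$) or left ($\mathsf L$, $\nu=-1$). If both partners are the same vertex, the polygon shrinks to a point.

### B. Weights

Define the integer height $h(x,t)$ as the total charge in the future light cone of $(x,t)$. It vanishes outside the polygons. It changes by $\epsilon=\pm1$ when a wall is crossed from left to right.

Consider a wall from a vertex $j$ to a later partner. The integral over their small relative coordinate gives

$$
\lambda\int du\,g(b_ju)\,e^{ie_jVu/2}=m\,e^{b_je_ja},
$$

where

$$
a=\frac V{4T},\qquad m=\frac{y_TT}{2}\,\frac{|\Gamma(K+iV/4\pi T)|^2}{\Gamma(2K)} . \tag{10}
$$

The other factors of $g$ contribute only their phases, $e^{-i\pi K\,\mathrm{sgn}\,u}$. Assigning each phase to the earlier vertex gives a factor $e^{2\pi iKb_je_j\bar h_j}$. Here $\bar h_j$ is the charge in the future cone of $j$, with the later partners of $j$ counted with weight $1/2$.

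The branch sums now factorize, as they do for a single dissipative particle [14]. If vertex $j$ has $n_j$ later partners, its sum is

$$
\sum_{b=\pm1}(-ib)\,e^{be_j(2\pi iK\bar h_j+n_ja)}=2e_j\,s_{n_j}(\bar h_j),
$$

where

$$
s_n(h)=\sin(2\pi Kh-ina). \tag{11}
$$

The factor 2 cancels the Jacobian in $dx\,dt=du\,d\bar u/2$. Each wall is then integrated over its $u$ or $\bar u$, and the local weights are as follows.

| Event | Weight |
|---|---|
| Two walls enclosing height $h+\epsilon$ begin in a background $h$ | $m\epsilon\,s_2(h)$ |
| Two such walls end | $m\epsilon\,s_0(h)$ |
| A wall with step $\epsilon$ and mean adjacent height $\bar h$ reverses, leaving with velocity $\nu$ | $-m\nu\epsilon\,s_1(\bar h)$ |
| Two walls cross | $1$ |
| A pointlike polygon occurs in a background $h$ | $-2m^2s_0(h)s_2(h)\,dx\,dt$ |

The last entry is derived in Appendix B. At the measured vertex, $s_0(0)$ is replaced by $-i/2$.

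### C. Evolution equation

Cut the polygons at time $t$. The cut is a configuration of walls at positions $x_1<\dots<x_n$, with velocities $\nu_k$ and steps $\epsilon_k$. Let $\Psi$ be the total weight of all histories that end in this configuration. The empty configuration has $\Psi(\emptyset)=1$.

We write $\Psi^{(k)}$ for the value with wall $k$ reversed. We write $\Psi[\mathsf R^\epsilon\mathsf L^{\epsilon'}]$ for the value with two additional walls inserted at a point $x$, in the order shown. Adding the events that occur during a time $dt$ gives

$$
\partial_t\Psi=-\sum_k\nu_k\Big[\partial_{x_k}\Psi+2m\epsilon_ks_1(\bar h_k)\Psi^{(k)}\Big]+2m\int_0^Ldx\,s_0(h(x))\,P_x\Psi , \tag{12}
$$

$$
P_x\Psi=\sum_\epsilon\epsilon\,\Psi[\mathsf R^\epsilon\mathsf L^{-\epsilon}]-m\,s_2(h(x))\,\Psi .
$$

The factors of 2 arise from $d\bar u=2\,dt$ at fixed $u$, and from $du\,d\bar u=2\,dx\,dt$.

Two walls that move apart from a common point have either just crossed or just been created. Hence

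$$
\Psi[\mathsf L^\epsilon\mathsf R^{\epsilon'}]-\Psi[\mathsf R^{\epsilon'}\mathsf L^{\epsilon}]=\delta_{\epsilon,-\epsilon'}\,m\epsilon\,s_2(h)\,\Psi . \tag{13}
$$

No wall enters from a lead, so $\Psi=0$ if there is an $\mathsf R$ wall at $x=0$ or an $\mathsf L$ wall at $x=L$. The backscattering rate is

$$
W=-im\int_0^Ldx\,(P_x\Psi)(\emptyset). \tag{14}
$$

## IV. Spin conductance at small bias $V\ll T$

To first order in $a$, write $\Psi=-2iam\,\psi$ on nonempty configurations. The real function $\psi$ obeys Eqs. (12) and (13) with every $s_n$ replaced by $s(h)=\sin2\pi Kh$, except for a source in the two-wall sector. It is odd under $h\to-h$.

For two walls at the same point $x$, define

$$
\psi_{\rm out}(x)=\psi(\mathsf L^+\mathsf R^-),\qquad \psi_{\rm in}(x)=\psi(\mathsf R^-\mathsf L^+).
$$

The source condition is

$$
\psi_{\rm out}-\psi_{\rm in}=1. \tag{15}
$$

Equations (3) and (14) then give

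$$
1-G_\sigma=\frac{2\pi m^2}{T}\,\ell,\qquad \ell=\int_0^Ldx\,(\psi_{\rm out}+\psi_{\rm in}). \tag{16}
$$

At $V=0$ we have $M=2m|\sin\pi K|$, so this is Eq. (5) with $f_K=M\ell$.

At lowest order, $\psi_{\rm in}=0$ and $\ell=L$. This reproduces the memory-function resistance of Refs. [4, 5], expressed in units of the contact resistance.

### A. Conservation of the norm

Define the norm as $\frac12\sum\int\psi^2$, taken over all nonempty configurations. The factor $\frac12$ counts a configuration and its image under $h\to-h$ once.

The reversal term in Eq. (12) is antisymmetric and conserves the norm. Pair creation and annihilation also conserve it. Colliding walls have relative speed 2, so by Eq. (13) the sector with two additional walls gains

$$
2\sum_\epsilon\Big(\psi[\mathsf L^\epsilon\mathsf R^{-\epsilon}]^2-\psi[\mathsf R^{-\epsilon}\mathsf L^\epsilon]^2\Big)=-4m\,s(h)\,\psi\,P_x\psi .
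$$

This cancels the contribution of the last term of Eq. (12) to $\partial_t\psi^2$.

The norm therefore changes only at the source and at the ends of the wire. The source supplies it at the rate

$$
2\int_0^L(\psi_{\rm out}^2-\psi_{\rm in}^2)\,dx=2\ell .
$$

By reflection symmetry, the stationary outflow at each end equals $\ell$.

The two outermost walls have simple dynamics. They border the height $h=0$, where $s(0)=0$, so apart from the source they are never created or annihilated. Let $N_{\mathsf L}(x)$ and $N_{\mathsf R}(x)$ be the norm densities of configurations whose leftmost wall is at $x$ and has the indicated direction. Two processes connect them:

- Reversals have amplitude $2m|s(\frac12)|=M$. They transfer norm from $\mathsf R$ to $\mathsf L$ at a rate $\tau$, with $|\tau|\le2M\sqrt{N_{\mathsf L}N_{\mathsf R}}$ by the Cauchy–Schwarz inequality.
- Crossings with the second wall transfer norm from $\mathsf R$ to $\mathsf L$ at a rate $c\ge0$.

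These facts imply relaxation to a unique stationary solution. For a solution without source, set

$$
\mathcal E=\int_0^Ldx\,\big[(2-e^{-4Mx})N_{\mathsf L}+(2+e^{-4Mx})N_{\mathsf R}\big].
$$

Crossings and outflow lower $\mathcal E$. Free motion contributes $-4Me^{-4Mx}(N_{\mathsf L}+N_{\mathsf R})$ to the integrand of $\dot{\mathcal E}$, and reversals compensate at most half of this. Thus $\dot{\mathcal E}\le-\frac23Me^{-4ML}\mathcal E$.

### B. Lower bound

We now restrict $N_{\mathsf L}$ and $N_{\mathsf R}$ to configurations whose walls all lie to the left of a point $x'$. Let $N_{\nu\nu'}(x,x')$ be the norm density with the rightmost wall at $x'$, moving in the direction $\nu'$. Then $\partial_{x'}N_\nu=N_{\nu\mathsf R}+N_{\nu\mathsf L}$.

The stationary balance equations, with the two-wall crossings written separately from $c$, are

$$
\begin{aligned}
-\partial_xN_{\mathsf L}&=\tau+c+2\psi_{\rm out}^2-N_{\mathsf{LR}}+N_{\mathsf{LL}},\\
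\partial_xN_{\mathsf R}&=-\tau-c-2\psi_{\rm in}^2-N_{\mathsf{RR}}+N_{\mathsf{RL}} .
\end{aligned}
$$

The last two terms in each line are the flux through $x'$. Choose $x'=L-x$. The total derivatives along this line are

$$
\begin{aligned}
N_{\mathsf L}'&=-\tau-c-2\psi_{\rm out}^2-2N_{\mathsf{LL}}\le2M\sqrt{N_{\mathsf L}N_{\mathsf R}}-2\psi_{\rm out}^2,\\
N_{\mathsf R}'&=-\tau-c-2\psi_{\rm in}^2-2N_{\mathsf{RR}}\le2M\sqrt{N_{\mathsf L}N_{\mathsf R}}-2\psi_{\rm in}^2 .
\end{aligned}
$$

For $U=(\sqrt{N_{\mathsf L}}+\sqrt{N_{\mathsf R}})^2$, it follows that

$$
U'\le2MU-2\sqrt U\Big(\frac{\psi_{\rm out}^2}{\sqrt{N_{\mathsf L}}}+\frac{\psi_{\rm in}^2}{\sqrt{N_{\mathsf R}}}\Big)\le2MU-2 . \tag{17}
$$

The second step uses the Cauchy–Schwarz inequality and $|\psi_{\rm out}|+|\psi_{\rm in}|\ge1$, which follows from Eq. (15). If a density vanishes, we add a small constant to both densities and remove it at the end.

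At the contact, $N_{\mathsf R}(0)=0$ and $N_{\mathsf L}(0)=\ell$, so $U(0)=\ell$. Integrating Eq. (17) from $0$ to $L/2$ and using $U(L/2)\ge0$ gives

$$
M\ell\ge1-e^{-ML}.
$$

This is the lower bound in Eq. (6).

### C. Upper bound

Let $Z$ be any stationary solution with the source (15), not necessarily obeying the boundary conditions. Write $F_{\rm in}$ and $F_{\rm out}$ for the total norm flux entering and leaving through the two ends.

The difference $\psi-Z$ has no source, and $\psi$ has no inflow. Hence $F_{\rm out}(\psi-Z)=F_{\rm in}(Z)$, and the triangle inequality gives

$$
\sqrt{2\ell}=\sqrt{F_{\rm out}(\psi)}\le\sqrt{F_{\rm out}(Z)}+\sqrt{F_{\rm in}(Z)} .
$$

Suppose that $Z$ is translation invariant. Let $\mathcal N_L$ be its norm density, summed over configurations with the leftmost wall at a given point and with extent below $L$. Each end then contributes $\mathcal N_L$ to $F_{\rm in}(Z)+F_{\rm out}(Z)$, so that

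$$
\ell\le2\mathcal N_L . \tag{18}
$$

To construct such solutions, define

$$
E_h=\frac{\sin^2\pi Kh}{\sin\pi K},\qquad w_h=\frac{\sin\pi Kh\,\sin\pi K(h+1)}{\sin\pi K},
$$

and let $\rho=-e^{\vartheta}\,\mathrm{sgn}(\sin\pi K)$ with $\vartheta$ real. On configurations whose height is positive everywhere between the outermost walls, set

$$
Z_\vartheta=\frac12\,\rho^{\frac12\sum_k\nu_k}\Big(\prod_{\substack{\text{steps }h\to h+1\\ h\ge1}}m\,w_h\Big)\exp\Big[m(\rho+\rho^{-1})\int E_{h(x)}\,dx\Big]. \tag{19}
$$

Extend $Z_\vartheta$ as an odd function under $h\to-h$, and set it to zero on all remaining configurations.

Appendix C shows that every $Z_\vartheta$ is a solution with the source (15). It also shows that $Z_0$ has $M\mathcal N_L\le1-e^{-ML}$, and that a suitable average over $\vartheta$ has $2M\mathcal N_\infty=C_K$. With Eq. (18), these give the two upper bounds in Eq. (6).

### D. Half-integer $K$

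At half-integer $K$, the weight $s(h)$ vanishes at every integer height, so only two walls occur. For steps $(+,-)$ at positions $x<x'$, the stationary solution is

$$
\psi=\frac{1}{\cosh ML}\begin{pmatrix}\cosh Mx\\-\varsigma\sinh Mx\end{pmatrix}\otimes\begin{pmatrix}-\varsigma\sinh M(L-x')\\\cosh M(L-x')\end{pmatrix},
$$

in the basis $(\mathsf L,\mathsf R)$, with $\varsigma=\sin\pi K=\pm1$. It satisfies Eq. (15), and

$$
\psi_{\rm out}+\psi_{\rm in}=\frac{\cosh M(2x-L)}{\cosh ML}.
$$

Integration gives $f_K(z)=\tanh z$.

The point $K=1/2$ provides an independent check. There the wire is a free Dirac fermion of mass $M$ [2]. A mass barrier of length $L$ has the energy-integrated reflection probability $\pi M\tanh ML$. Multiplying by the difference of occupations $V/4T$ and dividing by $2\pi$ gives the same $W$.

## V. Spin current at large bias $T\ll V$

For $a\gg1$, Eq. (10) gives $me^a\to\mu$. We rescale each $n$-wall amplitude by $e^{an/2}$ and measure lengths in units of $1/\mu$. Equations (12)–(14) keep their form, with $m=1$, with $s_0$ unchanged, and with

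$$
s_1(h)=s_2(h)=\frac{q^{2h}}{2i},\qquad q=e^{i\pi K}.
$$

We seek a solution of matrix-product form,

$$
\Psi=\frac{\langle0|e^{x_1X}\,\mathsf W_1\,e^{(x_2-x_1)X}\cdots\mathsf W_n\,e^{(L-x_n)X}|0\rangle}{\langle0|e^{LX}|0\rangle}. \tag{20}
$$

Each $\mathsf W_k$ is one of the matrices $\mathsf R^\pm$, $\mathsf L^\pm$. The auxiliary states are $\langle k,l|$ with $k,l\ge0$ and height $h=k-l$, and $\langle0|$ stands for $\langle0,0|$. We take

$$
\begin{aligned}
\langle k,l|\mathsf L^+&=q^{-l}\langle k+1,l|, &\qquad \langle k,l|\mathsf R^-&=\tfrac{q^{h-1}[k]}{2i}\langle k-1,l|,\\
\langle k,l|\mathsf L^-&=q^{k}\langle k,l+1|, & \langle k,l|\mathsf R^+&=-\tfrac{q^{h+1}[l]}{2i}\langle k,l-1|,\\
\langle k,l|\mathsf U&=\langle k+1,l+1|, & \langle k,l|\mathsf D&=\tfrac{[k][l]}4\langle k-1,l-1| ,
\end{aligned}
$$

and

$$
X=A+B,\qquad A=q^h\mathsf U+\mathsf D,\qquad B=q^{-h}\mathsf U+q^{2h}\mathsf D .
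$$

The operation $P_x$ inserts the matrix $P=\mathsf R^+\mathsf L^--\mathsf R^-\mathsf L^+-s_2(h)$ at $x$. Appendix D verifies the relations

$$
\begin{aligned}
[\mathsf L^\epsilon,\mathsf R^{\epsilon'}]&=\delta_{\epsilon,-\epsilon'}\,\epsilon\,s_2(h), &\qquad [A,B]&=s_0(h)P,\\
[A,\mathsf R^\epsilon]&=-\epsilon\,s_1(\bar h)\,\mathsf L^\epsilon, & [\mathsf L^\epsilon,B]&=\epsilon\,s_1(\bar h)\,\mathsf R^\epsilon .
\end{aligned} \tag{21}
$$

The first relation is the matching condition (13). The boundary conditions hold because $\langle0|\mathsf R^\pm=0$ and $\mathsf L^\pm|0\rangle=0$.

To check stationarity, insert Eq. (20) into Eq. (12). For each wall, the derivative and the reversal term together replace $\mathsf W_k$ by $[A-B,\mathsf W_k]$. The integral inserts $2[A,B]=[A-B,X]$ at every point. The sum is the commutator of $A-B$ with the whole matrix product. It vanishes between $\langle0|$ and $|0\rangle$, because $A=B$ at $h=0$.

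At $h=0$ we also have $X=2\mathsf U+2\mathsf D$ and $P=i[X,\mathsf D]$, so the integrand in Eq. (14) is a total derivative. Using $\langle0|\mathsf D=0$ and $\mathsf D|0\rangle=\frac12X|0\rangle$, we obtain

$$
W=\frac{\langle0|e^{LX}\mathsf D|0\rangle}{\langle0|e^{LX}|0\rangle}=\frac12\,\partial_L\ln\langle0|e^{LX}|0\rangle .
$$

In this sector $X$ is tridiagonal with zero diagonal, and the products of its opposite off-diagonal entries are $[k]^2$. It can therefore be replaced by $J$. Restoring $\mu$ gives Eq. (7).

For $K$ with denominator $p\ge2$ we have $[p]=0$, and $J$ reduces to a $p\times p$ matrix. For example,

$$
\frac V{2\pi}-I=
\begin{cases}
\mu\tanh\mu L, & K=\tfrac12,\\
\sqrt2\,\mu\tanh(\mu L/\sqrt2), & K=\tfrac13,\ \tfrac23 .
\end{cases}
$$

For any noninteger $K$, the backscattered current of a long wire tends to $\mu\|J\|$, with $1\le\|J\|\le2/|\sin\pi K|$. It is then independent of $L$ and proportional to $yV^{2K-1}$.

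Spin-rotation-invariant interactions have $K=1+O(y)$, which becomes $K=1$ in the limit (4). Then $|[k]|=k$, the moments of $J$ are the secant numbers, and $\langle0|e^{\zeta J}|0\rangle=1/\cos\zeta$. The current is

$$
I=\frac V{2\pi}-\frac{yV}4\tan\frac{yVL}{4},\qquad V<V_c=\frac{2\pi}{yL}. \tag{22}
$$

The backscattered current ceases to be small as $V\to V_c$. Our expansion does not apply at or above this threshold.

## VI. Temperature dependence of the spin conductance

Equation (5) divides the high-temperature region into two parts.

| Regime | $1-G_\sigma$ |
|---|---|
| $L_T\ll L\ll1/M$ | $\frac\pi2B_K^2\,y_T^2\,LT\ \propto\ y^2L\,T^{4K-3}$ |
| $L\gg1/M$ | between $1$ and $C_K$ times $\dfrac{\pi B_K\,y_T}{2\lvert\sin\pi K\rvert}\ \propto\ y\,T^{2K-2}$ |

The crossover length is of order $L_T/y_T$. This is much shorter than the length $L_T/y_T^2$ at which Eq. (1) would predict a resistance of order one.

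For $K<1$, we have $y_T\sim(\Delta_\sigma/T)^{2-2K}$, and therefore

$$
ML\sim\frac L{L_\Delta}\Big(\frac T{\Delta_\sigma}\Big)^{2K-1}. \tag{23}
$$

This changes the picture of Ref. [4] at both strong and weak coupling.

At strong coupling, $L\gg L_\Delta$, and for $\frac12\le K<1$, Eq. (23) is large at every $T\gg\Delta_\sigma$. The memory-function law then has no range of validity. It is replaced by $1-G_\sigma\sim(\Delta_\sigma/T)^{2-2K}$.

At weak coupling, $L\ll L_\Delta$, and for $\frac34<K<1$, Eq. (1) predicts that the conductance keeps falling as $T$ grows. Equation (6) shows that it recovers once $ML\gg1$. The conductance therefore has a minimum, and the spin drag a maximum, at

$$
T_*\sim\Lambda\,(yL/\alpha)^{-1/(2K-1)} .
$$

This temperature lies below the cutoff when $yL\gg\alpha$. In the saturated regime, the boundary between rising and falling conductance is $K=1$ rather than $K=3/4$.

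## VII. Discussion

The wire cannot be treated as a series of independent blocks of length $L_T$. Thermal fluctuations confine the vertices in $u$ and in $\bar u$ separately, so two events on the same light ray remain correlated at any distance. These correlations make $yL$ the expansion parameter. A series in $y^2$ can then sum to a result linear in $y$, with the same power of temperature as the Drude-weight correction of Refs. [9, 10].

Our results have the following limits.

- Saturation refers to $ML\to\infty$ after the limit (4). Subleading terms, or relaxation mechanisms absent from Eq. (2), could restore Ohmic behavior at much greater lengths.
- For general $K$, we have bounded $f_K$ but have not found it in closed form.
- At $K=1$, all weights $s(h)$ vanish in linear response and $\ell=L$. Equation (1) is then correct for $L\sim L_T/y$, and we make no statement about $L\sim L_T/y^2$. The experiment of Ref. [1] has spin-rotation-invariant interactions, so our new prediction for such systems, if long and weakly coupled, is Eq. (22).

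Observing the saturation in linear response requires spin-dependent interactions. One could also use the charge sector of a half-filled wire in a weak lattice, which has the same Hamiltonian.

## VIII. Conclusions

We have summed the leading terms of all orders in the backscattering amplitude for a long sine-Gordon wire between noninteracting leads. For every noninteger Luttinger parameter, the spin resistance saturates at a value proportional to $yT^{2K-2}$, with a coefficient fixed within a factor of $\pi/2$. The same resummation gives the large-bias current in closed form. The main remaining problems are the exact function $f_K$, the crossover between small and large bias, and the spin-rotation-invariant wire at lengths of order $L_T/y^2$.

## Appendix A: Reflections at the contacts

A wave of the field $\Phi_0$ is reflected at each contact with amplitude $r=(1-K)/(1+K)$, where $|r|<1$ [3, 15]. We treat the modulus and the phase of the Gaussian average separately.

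The modulus is $e^{-\langle Y^2\rangle/2}$, with $Y=\sum_je_j\Phi_0(x_j,t_j)$. At frequency $\omega$, the even and odd modes of the wire have the variance of an infinite wire multiplied by

$$
\frac{1-r^2}{|1\mp re^{i\omega L}|^2}=\sum_{n\in\mathbb Z}(\pm r)^{|n|}e^{in\omega L}.
$$

This factor is at least $(1-|r|)/(1+|r|)$, so the clusters remain exponentially bound. The term $n=0$ gives the modulus of Eq. (9). The other terms couple a cluster to copies of clusters displaced by multiples of $L$. Neutral clusters interact only within a distance $L_T$, so these terms affect a fraction $O(L_T/L)$ of the integration volume.

The phase assigned to vertex $j$ is $b_je_j\sum_{t_i>t_j}e_iD_{ij}$, where

$$
D_{ij}=\tfrac i2[\Phi_0(x_i,t_i),\Phi_0(x_j,t_j)].
$$

The direct wave contributes $2\pi K$ inside the light cone. The reflected waves add a term of the form $F_j(u_i)+\bar F_j(\bar u_i)$. They leave the contacts after the time $t_j$, so $F_j(u)=0$ for $u\le t_j$ and $\bar F_j(\bar u)=0$ for $\bar u\le t_j+L$.

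Every vertex in the wire with $t_i\le t_j$ satisfies both inequalities. The reflected part of the sum can therefore be extended to all vertices, and it then cancels between partners.

At long times, all reflections add up to $D=2\pi K(1+r)/(1-r)=2\pi$. This is the value used in Eq. (3).

## Appendix B: Pointlike polygons

Consider two nearby vertices in a background $h$, with the earlier one carrying charge $e$ and branch $b$. The branch sum of the later vertex gives $-2\lambda e\,s_0(h)$. The weight per unit space-time area is

$$
2i\lambda^2s_0(h)\sum_{e,b}eb\;e^{2\pi iKebh}\int_{t>0}dx\,dt\,g(bu)\,g(b\bar u)\,e^{ieVt}.
$$

Fix $\eta=eb$ and substitute $(x,t)\to(-x,-t)$ in the term with $b=-1$. The two half-planes then combine into the full plane, where the integral equals $m^2e^{2\eta a}/(2\lambda^2)$. The sum over $\eta$ gives $-2m^2s_0(h)s_2(h)$.

## Appendix C: Trial functions

### 1. Stationarity

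The coefficients in Eq. (19) satisfy

$$
w_h-w_{h-1}=s(h),\qquad E_{h+1}-E_h=s(h+\tfrac12),\qquad w_0=E_0=0 .
$$

In a background $h\ge1$, inserting two counterpropagating walls multiplies $Z_\vartheta$ by $mw_h$ if they enclose the height $h+1$. It multiplies $Z_\vartheta$ by $mw_{h-1}$ if they enclose $h-1$. The first identity therefore gives both Eq. (13) and $P_xZ_\vartheta=0$. Exchanging two walls with equal steps leaves $Z_\vartheta$ unchanged.

In a background $h=0$, the pair terms vanish because $s(0)=0$. A configuration with an interior region of zero height keeps that region under reversals and insertions, so its equation holds trivially. In the two-wall sector, $Z_{\rm out}=-Z_{\rm in}=\frac12$, which is Eq. (15).

Finally, wall $k$ contributes to Eq. (12) the factor

$$
m\nu_k\epsilon_ks(\bar h_k)\,(\rho+\rho^{-1}-2\rho^{-\nu_k})=m(\rho-\rho^{-1})(E_{h_k}-E_{h_{k-1}}),
$$

where $h_{k-1}$ and $h_k$ are the heights on its left and right. The sum over $k$ telescopes to zero.

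### 2. Norm at finite length

Set $\vartheta=0$ and $\kappa_h=2m|E_h|$, so that $\kappa_1=M$. In $Z_0^2$, an interval of height $h$ decays at the rate $2\kappa_h$. Each interior wall between $h$ and $h+1$, summed over its two directions, contributes $2m|w_h|=\sqrt{\kappa_h\kappa_{h+1}}$. The sum over the directions of the two outer walls cancels the prefactor $\frac14$.

These are the weights of closed paths of a random walk in the "time" $x$. The walk jumps from $h$ to each neighbor at the rate $\kappa_h$ and is absorbed at $0$. Thus $\mathcal N_L=\int_0^Lp_{11}(x)\,dx$, where $p_{11}$ is the probability of being at $h=1$ after starting there.

The product $M\mathcal N_L$ is the probability of absorption at $0$ before the time $L$. The absorption rate never exceeds $M$, so $M\mathcal N_L\le1-e^{-ML}$.

### 3. Norm at infinite length

Let $c_\pm=\cosh\frac{\vartheta\pm\vartheta'}2$. In the overlap of $Z_\vartheta$ with $Z_{\vartheta'}$, the factors are:

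- $2c_+$ for the sum over the directions of each wall;
- $m|w_h|$ for each interior wall;
- $1/(4mc_+c_-|E_h|)$ for the integral over each interval.

Since $w_h^2=E_hE_{h+1}$, a height path with $n$ intervals contributes $(c_+/M)(2c_-)^{-n}$.

The paths start and end at $h=1$. For rational $K$ they stay below $p$, because $w_{p-1}=0$. Their sum is the end-site Green function of a chain of $p-1$ sites, which gives

$$
\mathcal N_\infty(\vartheta,\vartheta')=\frac{c_+}M\,\gamma_p(\vartheta-\vartheta'),\qquad \gamma_p(\delta)=\frac{\sinh[(p-1)\delta/2]}{\sinh(p\delta/2)} .
$$

Irrational $K$ corresponds to $p\to\infty$, with $\gamma_\infty=e^{-|\delta|/2}$. The Fourier transform of the kernel is

$$
\hat\gamma_p(k)=\frac{(\pi/p)\sin(\pi/p)}{|\sinh[\pi(k-i/2)/p]|^2}.
$$

We average $Z_\vartheta$ with the even weight $\chi(\vartheta)$ whose transform is

$$
\hat\chi(k)=\frac p2\,\frac{\sinh(\pi k/p)}{\sinh(\pi k/2)} .
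$$

Since $\hat\chi(0)=1$, the average has the correct source. The weight is a delta function for $p=2$ and otherwise decays as $e^{-2|\vartheta|}$. It can therefore be approximated in norm by finite sums, to which Eq. (18) applies. Parseval's identity gives

$$
2M\mathcal N_\infty=\frac1\pi\int dk\,\hat\gamma_p(k)\,|\hat\chi(k-\tfrac i2)|^2=\frac p2\sin\frac\pi p\int\frac{dk}{\cosh\pi k}=C_K .
$$

## Appendix D: Matrix algebra

We use the identities

$$
[n+1]-q^{\mp1}[n]=q^{\pm n},\qquad [k+1][l+1]-[k][l]=[k+l+1].
$$

Acting on $\langle k,l|$, the two orderings agree in each of the commutators $[\mathsf L^\epsilon,\mathsf R^\epsilon]$, $[\mathsf D,\mathsf R^\epsilon]$, and $[\mathsf L^\epsilon,q^{-h}\mathsf U]$, so these vanish. The remaining commutators have the coefficients

$$
\begin{aligned}
[\mathsf L^+,\mathsf R^-]&:\quad \tfrac1{2i}q^{h-l}\big([k+1]-q^{-1}[k]\big)=\tfrac1{2i}q^{2h},\\
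[\mathsf L^-,\mathsf R^+]&:\quad -\tfrac1{2i}q^{h+k}\big([l+1]-q[l]\big)=-\tfrac1{2i}q^{2h},\\
[A,\mathsf R^+]&:\quad -\tfrac1{2i}q^{2h+1}\big([l+1]-q[l]\big)=-\tfrac1{2i}q^{2h+1}q^{-l},\\
[A,\mathsf R^-]&:\quad \tfrac1{2i}q^{2h-1}\big([k+1]-q^{-1}[k]\big)=\tfrac1{2i}q^{2h-1}q^{k},\\
[\mathsf L^+,B]&:\quad \tfrac14q^{2h+2-l}[l]\big([k+1]-q^{-1}[k]\big)=\tfrac14q^{3h+2}[l],\\
[\mathsf L^-,B]&:\quad \tfrac14q^{2h-2+k}[k]\big([l+1]-q[l]\big)=\tfrac14q^{3h-2}[k].
\end{aligned}
$$

These agree with Eq. (21), where $\bar h=h+\epsilon/2$.

For the last relation, note that $[\mathsf U,\mathsf D]=\frac14[k+l+1]$ and

$$
P=\frac i2q^h\big(q^{k+1}[l]+q^{k-l}+q^{-l-1}[k]\big)=\frac i2q^h[k+l+1]=2iq^h[\mathsf U,\mathsf D].
$$

It follows that $[A,B]=(q^{3h}-q^{-h})[\mathsf U,\mathsf D]=s_0(h)P$.
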